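\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\a{\alpha}
\def\ga{\gamma}
\def\LL{\mathcal{L}}

\title[Linear Fractional Stable Sheets]{Linear Fractional Stable Sheets: exact modulus of continuity and upper functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the upper functions of the linear fractional stable sheet. When the paths are continuous, their uniform modulus of continuity has no logarithmic factor, and the exact constant is an explicit Fr\'echet variable determined by the jumps of the noise. We give necessary and sufficient tests, for arbitrary weights, for the growth at infinity and near the axes and for the modulus of continuity on a given compact set. Behind these results is one criterion, valid for every $0<\a<2$, every Hurst index and every skewness: a weighted supremum of increments is finite if and only if the same supremum for the kernel belongs to $L^\a$.
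\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $N\ge1$, $0<\a<2$ and $H\in(0,1)^N$, and put $\ga_j=H_j-1/\a$. Let $Z_\a$ be a strictly $\a$-stable random measure on $\R^N$ with Lebesgue control measure and skewness intensity $\beta(r)\in[-1,1]$, where $\beta\equiv0$ if $\a=1$. The linear fractional stable sheet (LFSS) of index $H$ is the field
\begin{equation}\label{eq:X}
X(t)=\int_{\R^N}h(t,r)\,Z_\a(dr),\qquad h(t,r)=\kappa\prod_{j=1}^Nf_j(t_j,r_j),\qquad t\in\R^N .
\end{equation}
Here $\kappa>0$ is a constant, $f_j(x,y)=(x-y)_+^{\ga_j}-(-y)_+^{\ga_j}$, and $x_+^\ga$ equals $x^\ga$ for $x>0$ and $0$ otherwise. Under the condition
\begin{equation}\label{eq:H}
\min_jH_j>1/\a ,
\end{equation}
which forces $\a>1$, the field has a continuous version, and we then work with this version.

Ayache, Roueff and Xiao \cite[Theorem 1]{ARX} proved by wavelet methods that, under \eqref{eq:H}, for every compact set $K$ and every $\eta>0$, almost surely
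\begin{equation}\label{eq:ARX1}
\sup_{s,t\in K}\frac{|X(t)-X(s)|}{\sum_j|t_j-s_j|^{\ga_j}\big(1+\big|\log|t_j-s_j|\big|\big)^{2/\a+\eta}}<\infty
\end{equation}
and
\begin{equation}\label{eq:ARX2}
\sup_{t\in\R^N}\frac{|X(t)|}{\prod_j|t_j|^{H_j}\big(1+\big|\log|t_j|\big|\big)^{1/\a+\eta}}<\infty .
\end{equation}
Their Theorem 2 shows that \eqref{eq:ARX1} fails, on every segment parallel to an axis and not contained in a coordinate hyperplane, when $2/\a+\eta$ is replaced by $-1/\a-\eta$.

More is known for $N=1$. Takashima \cite{Tak} obtained an integral test for monotone weights, proved that the paths are H\"older of the critical order $H-1/\a$, and related their modulus to the jumps of the noise. Mytnik and Neuman \cite{MN} identified the exact modulus of a class of Volterra processes with the largest jump of the driving semimartingale. For linear multifractional stable motion, the logarithmic exponent $2/\a+\eta$ of \cite{AH14} was lowered to $1/2$ by Bierm\'e and Lacaux \cite{BL} and to $0$ by Ayache and Hamonier \cite{AH17}. For stable fields with several parameters, the general methods of \cite{BL,PRX,Xiao} all leave a logarithmic factor. We know of no exact modulus or sharp test for LFSS with $N\ge2$. This paper provides both, and then treats all weights at once, which appears to be new even for $N=1$.

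Our statements involve the jumps of $Z_\a$. They form a Poisson point process $\Pi$ on $\R^N\times(\R\setminus\{0\})$ with intensity
\[
\nu(dr,dz)=\a C_\a\,\frac{1+\beta(r)\,{\rm sgn}\,z}{2}\,\frac{dr\,dz}{|z|^{1+\a}},\qquad C_\a=\Big(\int_0^\infty x^{-\a}\sin x\,dx\Big)^{-1}.
\]
For a nonnegative function $G\in L^\a=L^\a(\R^N)$ we set
\[
J(G)=\sup_{(r,z)\in\Pi}|z|\,G(r),\qquad \sigma(G)=C_\a^{1/\a}\|G\|_\a .
\]
Since $\nu\{|z|G(r)>u\}=\sigma(G)^\a u^{-\a}$, the variable $J(G)$ has the Fr\'echet law
\begin{equation}\label{eq:Frechet}
\P\big(J(G)\le u\big)=\exp\big(-\sigma(G)^\a u^{-\a}\big),\qquad u>0 .
\end{equation}

The first theorem gives the exact uniform modulus. For a rectangle $K=\prod_j[a_j,b_j]$, where $a_j=b_j$ is allowed, let
\[
g_K(r)=\kappa\max_{1\le n\le N}\Big\{{\bf 1}_{[a_n,b_n)}(r_n)\prod_{l\ne n}\ \max_{a_l\le x\le b_l}|f_l(x,r_l)|\Big\}.
\]

\begin{theorem}\label{th:mod}
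Assume \eqref{eq:H}. With probability $1$, for all rectangles $K$ not reduced to a point,
\begin{equation}\label{eq:mod}
\lim_{\delta\to0}\ \sup_{\substack{s,t\in K\\0<|t-s|\le\delta}}\frac{|X(t)-X(s)|}{\sum_j|t_j-s_j|^{H_j-1/\a}}=J(g_K)<\infty ,
\end{equation}
and $J(g_K)>0$ unless $K$ lies in a coordinate hyperplane (where $X$ vanishes). For fixed $K$, the law of the limit is \eqref{eq:Frechet} with $G=g_K$; it does not depend on $\beta$.
\end{theorem}

Thus \eqref{eq:ARX1} holds with no logarithm. The null set does not depend on $K$ and segments are allowed, so Theorem \ref{th:mod} also sharpens Theorem 2 of \cite{ARX}.

We turn to \eqref{eq:ARX2}. The rectangular increment of $X$ between $s$ and $t$ is
\[
X([s,t])=\sum_{e\in\{0,1\}^N}(-1)^{N-\sum_je_j}X\big(\langle s_j+e_j(t_j-s_j)\rangle\big).
\]
For $t\in(\R\setminus\{0\})^N$ put
\[
\Delta(t)=\sup\bigg\{\frac{|X([s,t])|}{\prod_j|t_j-s_j|^{\ga_j}|t_j|^{1/\a}}:\ |s_j|\le|t_j|\text{ and }s_j\ne t_j\text{ for all }j\bigg\}.
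\]
The choice $s=0$ gives $|X(t)|\le\Delta(t)\prod_j|t_j|^{H_j}$. For $k\in\Z^N$ let $B_k$ be the set of $t$ such that $2^{k_j}\le|t_j|<2^{k_j+1}$ for all $j$.

\begin{theorem}\label{th:growth}
Assume \eqref{eq:H}. Let $\phi:(\R\setminus\{0\})^N\to(0,\infty]$ be any function, and set
\[
\Sigma(\phi)=\sum_{k\in\Z^N}\ \sup_{t\in B_k}\phi(t)^{-\a}.
\]
\begin{enumerate}
\item[(a)] If $\Sigma(\phi)<\infty$, then almost surely $\Delta(t)/\phi(t)$ is bounded and tends to $0$ as $\max_j\big|\log|t_j|\big|\to\infty$.
\item[(b)] If $\Sigma(\phi)=\infty$, then almost surely $\displaystyle\sup_t\frac{|X(t)|}{\phi(t)\prod_j|t_j|^{H_j}}=\infty$.
\end{enumerate}
\end{theorem}

In particular \eqref{eq:ARX2} is false for $\eta=0$. It remains true if, in each factor, the extra power $\eta$ of the logarithm is replaced by the power $1/\a+\eta$ of $\log\big(2+\big|\log|t_j|\big|\big)$.

The next test covers the modulus at a point, the uniform modulus, and the intermediate cases. Let $E\subset(\R\setminus\{0\})^N$ be compact and nonempty, let $E_j$ be its projection on the $j$th axis, and let $D_j(y)={\rm dist}(y,E_j)$. Let $w_1,\dots,w_N:[0,1]\to[0,\infty)$ be any functions that vanish at $0$ and nowhere else. Define
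\[
\Phi_j(x)=\sup_{x<y\le1}\frac{y^{\ga_j}}{w_j(y)}\quad(\sup\emptyset=0),\qquad I_j=\int_\R\Phi_j\big(D_j(y)\big)^\a\,dy .
\]

\begin{theorem}\label{th:set}
Assume \eqref{eq:H}. Then
\begin{equation}\label{eq:set}
\sup_{s\in E,\ 0<|t-s|\le1}\ \frac{|X(t)-X(s)|}{\sum_jw_j(|t_j-s_j|)}
\end{equation}
is almost surely finite if $I_1,\dots,I_N$ are all finite, and almost surely infinite otherwise. In the first case, if every $E_j$ is Lebesgue null, the ratio almost surely tends to $0$ as $|t-s|\to0$, uniformly in $s\in E$.
\end{theorem}

If $E_j$ has positive measure, $I_j<\infty$ means that $w_j(y)/y^{\ga_j}$ is bounded away from $0$. Remark \ref{rem:fractal} evaluates the test for points and for fractal sets.

These theorems rest on a criterion that needs no restriction on $\a$ or $H$. For $m\ge1$, let $\LL_m$ be the set of functionals
\[
Lx=\sum_{i=1}^mc_i\,x(t^i),\qquad c_i\in\R,\quad t^i\in\R^N,
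\]
acting on functions $x:\R^N\to\R$. We write $Lh(r)$ for $L$ applied to $h(\cdot,r)$. For $\Lambda\subseteq\LL_m$ put
\[
S_\Lambda=\sup_{L\in\Lambda}|LX|,\qquad F_\Lambda(r)=\sup_{L\in\Lambda}|Lh(r)| .
\]

\begin{theorem}\label{th:main}
Let $0<\a<2$, $H\in(0,1)^N$ and $\Lambda\subseteq\LL_m$. If \eqref{eq:H} fails, suppose that $\Lambda$ is countable.
\begin{enumerate}
\item[(a)] If $F_\Lambda\notin L^\a$, then $S_\Lambda=\infty$ almost surely.
\item[(b)] If $F_\Lambda\in L^\a$, then $S_\Lambda<\infty$ almost surely. Moreover $(S,F)=(S_\Lambda,F_\Lambda)$ satisfies
\begin{equation}\label{eq:jump}
\P\big(|S-J(F)|>u\,\sigma(F)\big)\le c\,u^{-4\a/(2+\a)},\qquad u>0,
\end{equation}
where $c$ depends only on $\a$, $N$ and $m$.
\item[(c)] If $F_\Lambda\in L^\a$ and $\Lambda\supseteq\Lambda_1\supseteq\Lambda_2\supseteq\cdots$, then \eqref{eq:jump} also holds for $S=\lim_nS_{\Lambda_n}$ and $F=\lim_nF_{\Lambda_n}$. Hence $S=0$ almost surely if $F=0$ almost everywhere, and otherwise $\P(S>u)\sim\sigma(F)^\a u^{-\a}$ as $u\to\infty$.
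\end{enumerate}
\end{theorem}

For example, under \eqref{eq:H}, for any set $T$ of pairs and any function $w>0$ on $T$,
\[
\sup_{(s,t)\in T}\frac{|X(t)-X(s)|}{w(s,t)}<\infty\ \text{ a.s.}\iff\int_{\R^N}\sup_{(s,t)\in T}\frac{|h(t,r)-h(s,r)|^\a}{w(s,t)^\a}\,dr<\infty .
\]
Theorem \ref{th:main} also shows that an upper limit of normalized increments is zero, infinite, or a variable with a tail of index $\a$. So no normalization gives a law of the iterated logarithm, or a L\'evy modulus, with a deterministic constant.

Outside the range \eqref{eq:H} one can still describe the growth of $X$ on the lattice. Sufficient conditions for strong laws of this kind were given by Nane, Xiao and Zeleke \cite{NXZ}.

\begin{corollary}\label{cor:lattice}
Let $0<\a<2$ and $H\in(0,1)^N$, and let $w:\N^N\to(0,\infty)$ be nondecreasing in each variable. If
\begin{equation}\label{eq:lattice}
\sum_{k\in\Z_+^N}w\big(\langle2^{k_j}\rangle\big)^{-\a}\prod_{j=1}^N2^{k_j\max(\a H_j,1)}
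\end{equation}
is finite, then $X(n)/w(n)\to0$ almost surely as $|n|\to\infty$ in $\N^N$. Otherwise $\sup_n|X(n)|/w(n)=\infty$ almost surely.
\end{corollary}

Part (a) of Theorem \ref{th:main}, and the tail asymptotics of a supremum already known to be finite, are classical facts on stable processes \cite[Chapter 10]{ST}; we include short proofs. The substance is the converse (b), which is false for general stable processes with $\a\ge1$. The idea that an entropy condition and an integrable envelope control a stable process comes from the theory of empirical processes; see Andersen, Gin\'e and Zinn \cite{AGZ}, Romo \cite{Romo} and Arcones \cite{Arc}. Our observation is that the kernels $Lh$, $L\in\LL_m$, form a single Vapnik--\v{C}ervonenkis (VC) class, by o-minimality. The coefficients $c_i$ are parameters of this class, which is why the weights need no regularity.

As for notation, $t=\langle t_j\rangle$ is a point of $\R^N$, $|t|=\max_j|t_j|$, $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. The letter $c$ stands for positive finite constants that may change from line to line.

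\section{Poisson expansion of LFSS}

This section proves Theorem \ref{th:main}. We realize $Z_\a$ through $\Pi$ in the standard way \cite[Section 3.12]{ST}. For $f\in L^\a$, the integral $\int f\,dZ_\a$ equals $\int zf(r)\,d\Pi$ if $\a<1$, and $\int zf(r)\,d(\Pi-\nu)$ if $\a>1$. If $\a=1$, it is the limit in probability of the sum of the terms $zf(r)$, $(r,z)\in\Pi$, whose absolute value exceeds $\varepsilon$, as $\varepsilon\to0$.

Let $\Lambda\subseteq\LL_m$ be countable, let $G\in L^\a$ satisfy $G\ge F_\Lambda$, and let $v>0$. The set $A_v=\{(r,z):|z|G(r)>v\}$ has finite $\nu$-measure $\sigma(G)^\a v^{-\a}$. Splitting the integral along $A_v$, we get, almost surely for all $L\in\Lambda$,
\begin{equation}\label{eq:dec}
LX=\sum_{(r,z)\in\Pi\cap A_v}z\,Lh(r)+W_v(L)+R_v(L),\qquad R_v(L)=\int_{A_v^c}z\,Lh(r)\,d(\Pi-\nu).
\end{equation}
The deterministic term $W_v(L)$ equals $\int_{A_v^c}z\,Lh\,d\nu$ if $\a<1$, equals $0$ if $\a=1$, and equals $-\int_{A_v}z\,Lh\,d\nu$ if $\a>1$. The image of $\nu$ under $(r,z)\mapsto|z|G(r)$ has density $\a\sigma(G)^\a x^{-1-\a}$ on $(0,\infty)$. Therefore
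\begin{equation}\label{eq:moments}
\sup_{L\in\Lambda}|W_v(L)|\le c\,\sigma(G)^\a v^{1-\a},\qquad\int_{A_v^c}z^2G(r)^2\,d\nu=\frac{\a}{2-\a}\,\sigma(G)^\a v^{2-\a},
\end{equation}
with $c$ depending only on $\a$. The key estimate is the following maximal inequality.

\begin{proposition}\label{prop:max}
There is a constant $c$, depending only on $\a$, $N$ and $m$, such that
\[
\E\sup_{L\in\Lambda}R_v(L)^2\le c\,\sigma(G)^\a v^{2-\a}.
\]
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
For a continuous function $x$, the number $Lx$ is continuous in the parameters $(c_i,t^i)$. Under \eqref{eq:H}, both $X$ and $h(\cdot,r)$ are continuous, so passing to a countable dense subfamily changes neither $S_\Lambda$ nor $F_\Lambda$. We may thus assume that $\Lambda$ is countable. Put $p=4\a/(2+\a)$ and note that $p>\a$.

(b) The case $\sigma(F)=0$ is trivial. Otherwise we multiply all functionals by a constant so that $\sigma(F)=1$. Apply \eqref{eq:dec} with $G=F$. If $\Pi$ has no point in $A_v$, the finite sum vanishes and $J(F)\le v$. If $\Pi$ has exactly one point $(r,z)$ in $A_v$, the supremum over $L$ of the absolute value of the sum is $|z|F(r)=J(F)$. So on the event $\{\Pi(A_v)\le1\}$,
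\[
|S-J(F)|\le v+c\,v^{1-\a}+\sup_{L\in\Lambda}|R_v(L)| .
\]
The complementary event has probability at most $\nu(A_v)^2=v^{-2\a}$. Take $v=u^{2/(2+\a)}$. Then $v+cv^{1-\a}\le u/2$ for all $u\ge u_0(\a)$, and Proposition \ref{prop:max} gives
\[
\P\big(|S-J(F)|>u\big)\le v^{-2\a}+c\,u^{-2}v^{2-\a}=(1+c)\,u^{-p}.
\]
Enlarging the constant covers $u<u_0$. This proves \eqref{eq:jump}, and with it the finiteness of $S$.

(c) By dominated convergence, $\sigma(F_{\Lambda_n})\to\sigma(F)$. Almost surely, for each $v>0$ only finitely many points of $\Pi$ satisfy $|z|F_\Lambda(r)>v$, so $J(F_{\Lambda_n})\to J(F)$. By Fatou's lemma, \eqref{eq:jump} passes to the limit. If $\sigma(F)=0$, then $J(F)=0$ almost surely, and letting $u\to\infty$ gives $S=0$ almost surely. If $\sigma(F)>0$, the tail of $S$ follows from \eqref{eq:Frechet} and \eqref{eq:jump}, because $p>\a$.

(a) Let $\Lambda^k$ be finite families increasing to $\Lambda$. Then $\sigma_k=\sigma(F_{\Lambda^k})$ is finite and tends to infinity. By (b) and \eqref{eq:Frechet}, as soon as $\sigma_k>0$,
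\[
\P(S_\Lambda>u\sigma_k)\ge\P(S_{\Lambda^k}>u\sigma_k)\ge1-e^{-(2u)^{-\a}}-c\,u^{-p}.
\]
Fix $u$ so large that the right side is positive, and let $k\to\infty$. We get $q:=\P(S_\Lambda<\infty)<1$.

We conclude with the usual zero-one argument for stable laws (see \cite{DK}). Let $X'$ be an independent copy of $X$. For $0<\theta<1$, the field $\theta^{1/\a}X+(1-\theta)^{1/\a}X'$ has the law of $X$. Let $\Omega_\theta$ be the event that its supremum over $\Lambda$ is finite, and let $\Omega^*$ be the event that the suprema for $X$ and $X'$ are both finite. By linearity, $\Omega^*\subseteq\Omega_\theta$ and the events $\Omega_\theta\setminus\Omega^*$ are pairwise disjoint. Each of them has probability $q-q^2$. Hence $q=q^2$, and $q=0$.
\end{proof}

The proof of Proposition \ref{prop:max} uses an entropy bound. For a finite measure $Q$, let $\mathcal N(\varepsilon,Q)$ be the least number of balls of radius $\varepsilon$ in $L^2(Q)$ that cover $\{Lh:L\in\Lambda\}\cup\{0\}$.

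\begin{lemma}\label{lem:VC}
There are constants $c$ and $V$, depending only on $N$ and $m$, such that for every finitely supported measure $Q$ on $\R^N$ with $0<\|G\|_{L^2(Q)}<\infty$,
\[
\mathcal N\big(\varepsilon\|G\|_{L^2(Q)},Q\big)\le c\,\varepsilon^{-V},\qquad0<\varepsilon<1 .
\]
\end{lemma}

\begin{proof}[\bf Proof]
We use three published results.
\begin{itemize}
\item[(i)] The structure $\R_{\exp}=(\R,+,\cdot,<,\exp)$ is o-minimal (Wilkie \cite{Wil}).
\item[(ii)] If $T\subseteq\R^a\times\R^b$ is definable in an o-minimal structure, then its sections $\{x:(x,\xi)\in T\}$, $\xi\in\R^b$, form a VC class of sets (Laskowski \cite{Las}; see also \cite[Chapter 5]{vdD}).
\item[(iii)] If the subgraphs of a class of measurable functions form a VC class, then the bound of the lemma holds for this class, for any measurable envelope $G$ and any probability measure $Q$, with constants depending only on the VC index \cite[Theorem 2.6.7]{VW}.
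\end{itemize}
The relation $y=x_+^\ga$ holds if and only if either $x\le0$ and $y=0$, or there exists $u$ with $x=e^u$ and $y=e^{\ga u}$. So $(x,\ga)\mapsto x_+^\ga$ is definable in $\R_{\exp}$. It follows that the inequality
\[
y<\sum_{i=1}^mc_i\prod_{j=1}^N\big\{(t^i_j-r_j)_+^{\ga_j}-(-r_j)_+^{\ga_j}\big\}
\]
describes a definable set in the variables $(r,y)$ and the parameters $(c_i,t^i,\ga_j)$. This set depends only on $N$ and $m$. Its sections include the subgraphs of all the functions $Lh$, $L\in\LL_m$, and in particular that of $0$. Apply (i) and (ii), and then (iii) to the normalization of $Q$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:max}]
By monotone convergence we may assume that $\Lambda$ is finite. Let $U=\{(r,z):\delta<|z|G(r)\le v\}$, a set of finite $\nu$-measure. As $\delta\to0$, the compensated integral of $z\,Lh$ over $U$ tends to $R_v(L)$ in $L^2(\P)$. So it suffices to bound these integrals uniformly in $\delta$.

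Let $\Pi'$ be an independent copy of $\Pi$. On $U$ we can write $\Pi-\Pi'=\sum_i\epsilon_i\delta_{(r^i,z_i)}$, where the $(r^i,z_i)$ form a Poisson process of intensity $2\nu$ and the $\epsilon_i$ are independent symmetric signs, independent of the points. By Jensen's inequality,
\[
\E\max_{L\in\Lambda}\Big|\int_Uz\,Lh\,d(\Pi-\nu)\Big|^2\le\E\max_{L\in\Lambda}\Big|\sum_i\epsilon_iz_i\,Lh(r^i)\Big|^2 .
\]
Condition on the points and set $Q=\sum_iz_i^2\delta_{r^i}$. By Hoeffding's inequality, the process $f\mapsto\sum_i\epsilon_iz_if(r^i)$ is sub-Gaussian for the metric of $L^2(Q)$, and it vanishes at $f=0$. Dudley's entropy bound \cite[Corollary 2.2.5]{VW} and Lemma \ref{lem:VC} give
\[
\Big(\E_\epsilon\max_{L\in\Lambda}\Big|\sum_i\epsilon_iz_i\,Lh(r^i)\Big|^2\Big)^{1/2}\le c\int_0^{\|G\|_{L^2(Q)}}\sqrt{\log\big(1+\mathcal N(\varepsilon,Q)\big)}\,d\varepsilon\le c\,\|G\|_{L^2(Q)} .
\]
Finally $\E\|G\|_{L^2(Q)}^2=2\int_Uz^2G(r)^2\,d\nu$, and \eqref{eq:moments} completes the proof.
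\end{proof}

\begin{remark}
The number $m$ of points must stay bounded in Theorem \ref{th:main}. Take $N=1$, $\a>1$ and $H=1/\a$, so that $X$ is a stable L\'evy process. The functionals $\sum_{i=1}^n\pm\{x(i/n)-x((i-1)/n)\}$, $n\ge1$, have envelope $\kappa{\bf 1}_{[0,1)}\in L^\a$. Their supremum is the total variation of $X$ on $[0,1]$, which is infinite.
\end{remark}

\section{Exact uniform modulus of continuity}

Here we prove Theorem \ref{th:mod}, so \eqref{eq:H} is in force. Fix $M\in\N$ and let $K_M=[-M,M]^N$. For a function $x$ on $K_M$ put
\[
[x]=\sup_{s\ne t\in K_M}\frac{|x(t)-x(s)|}{\sum_j|t_j-s_j|^{\ga_j}} .
\]
For a rectangle $K\subseteq K_M$, let $\mu_K(x)$ be the left side of \eqref{eq:mod} with $x$ in place of $X$. Then $\mu_K$ is a seminorm on $\{x:[x]<\infty\}$, and $\mu_K(x)\le[x]$.

By Lemma \ref{lem:kernel}, $|f_l(x,y)|\le c(1+|y|)^{\ga_l-1}$ for $|x|\le M$. Changing one coordinate at a time, we obtain for $s,t\in K_M$
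\begin{equation}\label{eq:tele}
|h(t,r)-h(s,r)|\le c\sum_{n=1}^N\big|(t_n-r_n)_+^{\ga_n}-(s_n-r_n)_+^{\ga_n}\big|\prod_{l\ne n}(1+|r_l|)^{\ga_l-1}.
\end{equation}
Note that $\a(\ga_l-1)=\a(H_l-1)-1<-1$. Applying Lemma \ref{lem:kernel} once more, we find
\begin{equation}\label{eq:G}
[h(\cdot,r)]\le G(r):=c\prod_{j=1}^N(1+|r_j|)^{\ga_j-1},\qquad G\in L^\a .
\end{equation}
By \eqref{eq:tele} and a change of scale in $r_n$,
\begin{equation}\label{eq:scale}
\|h(t,\cdot)-h(s,\cdot)\|_\a\le c\sum_{n=1}^N|t_n-s_n|^{H_n},\qquad s,t\in K_M .
\end{equation}
The following deterministic lemma computes $\mu_K$ for finitely many jumps.

\begin{lemma}\label{lem:finite}
Let $P=\sum_{i=1}^pz_i\,h(\cdot,r^i)$, where for each $n$ the numbers $r^1_n,\dots,r^p_n$ are distinct. Then $\mu_K(P)=\max_i|z_i|\,g_K(r^i)$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{th:mod}]
Define $A_v$ with the function $G$ of \eqref{eq:G}. For $t\in K_M$ let
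\[
P_v(t)=\sum_{(r,z)\in\Pi\cap A_v}z\,h(t,r),\qquad W_v(t)=-\int_{A_v}z\,h(t,r)\,d\nu,\qquad R_v=X-P_v-W_v .
\]
Integrating in $z$, and then using H\"older's inequality and \eqref{eq:scale}, we get
\[
|W_v(t)-W_v(s)|\le c\,v^{1-\a}\int_{\R^N}|h(t,r)-h(s,r)|\,G(r)^{\a-1}dr\le c\,v^{1-\a}\sum_n|t_n-s_n|^{H_n}.
\]
Since $H_n>\ga_n$, it follows that $[W_v]<\infty$ and $\mu_K(W_v)=0$ for every $K\subseteq K_M$.

The field $R_v$ is continuous, so $[R_v]$ is a supremum over rational pairs $s\ne t$. The corresponding normalized increments form a countable subfamily of $\LL_2$ whose envelope is at most $G$. By \eqref{eq:dec} and Proposition \ref{prop:max}, $\E\big([R_v]^2\big)\le c\,v^{2-\a}$. Hence $[R_v]\to0$ almost surely as $v\to0$ along the sequence $2^{-k}$. Moreover, for all $K\subseteq K_M$,
\[
|\mu_K(X)-\mu_K(P_v)|\le[R_v].
\]

Almost surely, no two points of $\Pi$ share a coordinate $r_n$, so Lemma \ref{lem:finite} applies to every $P_v$. With a single term, the same lemma gives $g_K(r)=\mu_K(h(\cdot,r))\le G(r)$. Thus $J(g_K)\le J(G)<\infty$, and each point of $\Pi$ outside $A_v$ satisfies $|z|g_K(r)\le v$. Therefore $|\mu_K(P_v)-J(g_K)|\le v$. Letting $v\to0$ yields $\mu_K(X)=J(g_K)$ for all $K\subseteq K_M$, on one event of probability $1$. Intersecting these events over $M\in\N$ proves \eqref{eq:mod}.

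Suppose finally that $K$ lies in no coordinate hyperplane, and choose $n$ with $a_n<b_n$. For each $l\ne n$, the interval $[a_l,b_l]$ contains some $x\ne0$, and $f_l(x,r_l)\ne0$ when $r_l<\min(a_l,0)$. So $g_K>0$ on a nonempty open set. Almost surely the locations $r$ of the points of $\Pi$ are dense in $\R^N$, and then $J(g_K)>0$ for all such $K$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:finite}]
Choose $\theta>0$ such that, for each $n$, distinct elements of the set $\{a_n,b_n,r^1_n,\dots,r^p_n\}$ are more than $3\theta$ apart. Let $s,t\in K$ differ only in the $n$th coordinate, with $0<t_n-s_n\le\theta$. Then
\[
P(t)-P(s)=\kappa\sum_{i=1}^pz_i\big\{(t_n-r^i_n)_+^{\ga_n}-(s_n-r^i_n)_+^{\ga_n}\big\}\prod_{l\ne n}f_l(t_l,r^i_l).
\]
At most one $r^i_n$ lies within distance $\theta$ of $[s_n,t_n]$, and if there is one, it belongs to $[a_n,b_n]$. All other terms are $O(t_n-s_n)$, uniformly in $s$ and $t$. The exceptional term vanishes if $r^i_n=b_n$. Otherwise its absolute value is at most $|z_i|g_K(r^i)(t_n-s_n)^{\ga_n}$. Two nearby points of $K$ can be joined inside $K$ by changing one coordinate at a time. Since $\ga_n<1$, this gives $\mu_K(P)\le\max_i|z_i|g_K(r^i)$.

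Conversely, let $r^i_n\in[a_n,b_n)$. Take $s_n=r^i_n$, and for $l\ne n$ let $s_l=t_l$ maximize $|f_l(\cdot,r^i_l)|$ on $[a_l,b_l]$. As $t_n\downarrow s_n$,
\[
\frac{|P(t)-P(s)|}{(t_n-s_n)^{\ga_n}}\longrightarrow\kappa\,|z_i|\prod_{l\ne n}\ \max_{a_l\le x\le b_l}|f_l(x,r^i_l)| .
\]
Maximizing over $i$ and $n$ gives the reverse inequality.
\end{proof}

\section{Sharp growth at infinity and near the axes}

By Theorem \ref{th:main}, Theorem \ref{th:growth} and Corollary \ref{cor:lattice} reduce to estimates on envelopes. For the lower bounds we use the pairwise disjoint sets
\[
T_k=\{r\in\R^N:\ 2^{k_j-2}<|r_j|<2^{k_j-1}\text{ for all }j\},\qquad k\in\Z^N .
\]
The part of $T_k$ in any given orthant has volume $4^{-N}\prod_j2^{k_j}$.

\begin{proof}[\bf Proof of Theorem \ref{th:growth}]
(a) Let $\Lambda\subseteq\LL_{2^N}$ be the family of the functionals
\[
x\mapsto\frac{x([s,t])}{\phi(t)\prod_j|t_j-s_j|^{\ga_j}|t_j|^{1/\a}},\qquad|s_j|\le|t_j|,\quad s_j\ne t_j .
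\]
The rectangular increment of $h(\cdot,r)$ is $\kappa\prod_j\{(t_j-r_j)_+^{\ga_j}-(s_j-r_j)_+^{\ga_j}\}$. Lemma \ref{lem:kernel} with $\ell=|t_j|$ shows that, for $t\in B_k$,
\[
|Lh(r)|^\a\le c\,\sup_{B_k}\phi^{-\a}\ \prod_{j=1}^N2^{-k_j}\big(1+2^{-k_j-1}|r_j|\big)^{\a(\ga_j-1)} .
\]
The integral of the product over $\R^N$ is a finite constant independent of $k$. Summing over $k$ gives $\|F_\Lambda\|_\a^\a\le c\,\Sigma(\phi)$. Let $\Lambda_n$ be the subfamily for which $t\in B_k$ with $|k|\ge n$. Then $\|F_{\Lambda_n}\|_\a^\a$ is bounded by $c$ times a tail of the series $\Sigma(\phi)$, so it tends to $0$. Parts (b) and (c) of Theorem \ref{th:main} give the result.

(b) Let $\Lambda$ be the family $x\mapsto x(t)/\big(\phi(t)\prod_j|t_j|^{H_j}\big)$. Let $t\in B_k$, and let $r\in T_k$ lie in the same orthant as $t$. Then $f_j(t_j,r_j)=(t_j-r_j)^{\ga_j}$ if $t_j>0$, and $f_j(t_j,r_j)=-|r_j|^{\ga_j}$ if $t_j<0$. In both cases $|f_j(t_j,r_j)|\ge2^{(k_j-2)\ga_j}$. Hence $F_\Lambda(r)\ge c\,\phi(t)^{-1}\prod_j2^{-k_j/\a}$, and
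\[
\int_{T_k}F_\Lambda(r)^\a\,dr\ge c\,\sup_{B_k}\phi^{-\a}.
\]
So $F_\Lambda\notin L^\a$, and Theorem \ref{th:main}(a) applies.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:lattice}]
Put $e_j=\max(\a H_j,1)=1+\a\max(\ga_j,0)$. We claim that for $M\in\N$,
\begin{equation}\label{eq:maxn}
\int_\R\max_{n\in\{1,\dots,M\}}|f_j(n,y)|^\a\,dy\le c\,M^{e_j}.
\end{equation}
For $y<0$ the maximum is attained at $n=M$, and $\int_\R|f_j(M,y)|^\a dy=cM^{\a H_j}$. For $y\ge M$ the integrand vanishes. For $0<y<M$, we have $|f_j(n,y)|\le M^{\ga_j}$ if $\ga_j\ge0$, and $|f_j(n,y)|\le(\lfloor y\rfloor+1-y)^{\ga_j}$ if $\ga_j<0$. Since $\a\ga_j>-1$, \eqref{eq:maxn} follows.

Let $\Lambda$ be the family $x\mapsto x(n)/w(n)$, $n\in\N^N$. By \eqref{eq:maxn} and the monotonicity of $w$,
\[
\int_{\R^N}\max_{n\in B_k\cap\N^N}\frac{|h(n,r)|^\a}{w(n)^\a}\,dr\le c\,w\big(\langle2^{k_j}\rangle\big)^{-\a}\prod_j2^{k_je_j}.
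\]
If \eqref{eq:lattice} converges, we conclude as in the proof of Theorem \ref{th:growth}(a).

Conversely, let $k\in\Z_+^N$ and $r\in T_k\cap(0,\infty)^N$. Take $n_j=2^{k_j}$ if $\ga_j\ge0$, and $n_j=\lfloor r_j\rfloor+1$ if $\ga_j<0$. Then $n_j\le2^{k_j}$ and $f_j(n_j,r_j)\ge c\,2^{k_j\max(\ga_j,0)}$. So $\int_{T_k}F_\Lambda^\a\,dr$ is at least $c$ times the $k$th term of \eqref{eq:lattice}. If that series diverges, Theorem \ref{th:main}(a) applies.
\end{proof}

\section{Modulus of continuity on a given set}

It remains to prove Theorem \ref{th:set}, and to make its test explicit in the main examples.

\begin{proof}[\bf Proof of Theorem \ref{th:set}]
Choose $M$ with $E\subseteq K_{M-1}$. Let $\Lambda\subseteq\LL_2$ be the family of normalized increments in \eqref{eq:set}.

Suppose first that all $I_n$ are finite. Consider the $n$th term of \eqref{eq:tele}, with $y=|t_n-s_n|>0$ and $D=D_n(r_n)\le|r_n-s_n|$. Let $q\in\Z_+$ satisfy $2^q\le1+D/y<2^{q+1}$, so that $y>2^{-q-1}D$. Translating by $s_n$ and applying Lemma \ref{lem:kernel} with $\ell=y$, we get
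\[
\frac{\big|(t_n-r_n)_+^{\ga_n}-(s_n-r_n)_+^{\ga_n}\big|}{w_n(y)}\le6\,\frac{y^{\ga_n}}{w_n(y)}\Big(1+\frac Dy\Big)^{\ga_n-1}\le6\cdot2^{q(\ga_n-1)}\,\Phi_n\big(2^{-q-1}D\big).
\]
Consequently
\begin{equation}\label{eq:env}
F_\Lambda(r)^\a\le c\sum_{n=1}^N\sum_{q\ge0}2^{q\a(\ga_n-1)}\,\Phi_n\big(2^{-q-1}D_n(r_n)\big)^\a\prod_{l\ne n}(1+|r_l|)^{\a(\ga_l-1)} .
\end{equation}
By Lemma \ref{lem:dist}, the integral of the right side is at most
\[
c\sum_{n=1}^N\sum_{q\ge0}2^{q\a(\ga_n-1)}\,2^{q+1}I_n=2c\sum_{n=1}^NI_n\sum_{q\ge0}2^{-q\a(1-H_n)}<\infty .
\]
Thus \eqref{eq:set} is finite by Theorem \ref{th:main}(b).

For the subfamily with $|t-s|\le\delta$, only the indices $q$ with $2^{q+1}>D_n(r_n)/\delta$ are needed in \eqref{eq:env}. If every $E_n$ is null, then $D_n(r_n)>0$ almost everywhere. The envelope of this subfamily therefore tends to $0$ almost everywhere as $\delta\to0$, and Theorem \ref{th:main}(c) gives the last assertion.

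Suppose now that $I_n=\infty$ for some $n$. Let $r_n\in\R$, and let $r_l\in[-M-2,-M-1]$ for $l\ne n$. By the mean value theorem, for all $s\in E$ and $l\ne n$,
\[
|f_l(s_l,r_l)|\ge\ga_l\,|s_l|\,(2M+2)^{\ga_l-1}\ge c,
\]
because $E$ is compact and avoids the coordinate hyperplanes. Choose $s\in E$ with $|s_n-r_n|=D_n(r_n)$. Given $y$ with $2D_n(r_n)<y\le1$, let $t$ be obtained from $s$ by adding $y$ to the $n$th coordinate. Since $|s_n-r_n|<y/2$,
\[
(t_n-r_n)_+^{\ga_n}-(s_n-r_n)_+^{\ga_n}\ge\min\big(2^{-\ga_n},1-2^{-\ga_n}\big)\,y^{\ga_n}.
\]
Taking the supremum over $y$ gives $F_\Lambda(r)\ge c\,\Phi_n\big(2D_n(r_n)\big)$. Lemma \ref{lem:dist}, with $\Psi(x)=\Phi_n(2x)^\a$ and $\lambda=2$, yields $\|F_\Lambda\|_\a^\a\ge c\,I_n=\infty$. Theorem \ref{th:main}(a) finishes the proof.
\end{proof}

\begin{remark}\label{rem:fractal}
Let $V(x)$ be the Lebesgue measure of $\{D_j<x\}$. Suppose that $V(x)$ is comparable to $x^{1-\theta}$ on $(0,1]$, for some $0\le\theta<1$. This holds with $\theta=0$ when $E$ is a point, and with $\theta=\log2/\log3$ when $E_j$ is a triadic Cantor set. Let $w_j(y)=y^{H_j-\theta/\a}\phi(y)$, with $\phi$ positive and nonincreasing. Then
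\[
I_j<\infty\iff\int_0^1\frac{dy}{y\,\phi(y)^\a}<\infty .
\]
Indeed, put $u_k=2^{k(1-\theta)}\phi(2^{-k})^{-\a}$ for $k\in\Z_+$. Then $\Phi_j(x)^\a$ lies between $\sup\{u_k:2^{-k}>x\}$ and twice this number, so $I_j\le2\sum_ku_kV(2^{-k})$. Choose $p\in\N$ such that $V(2^{-p}x)\le V(x)/2$ on $(0,1]$. The set $\{2^{-k-p}\le D_j<2^{-k}\}$ has measure at least $V(2^{-k})/2$, and each point lies in at most $p$ of these sets. Hence $I_j\ge(2p)^{-1}\sum_ku_kV(2^{-k})$. So $I_j$ is comparable to $\sum_k\phi(2^{-k})^{-\a}$, which converges if and only if the integral does.
\end{remark}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:kernel}
Let $0<\ga<1$, $\ell>0$ and $x,y\in[-\ell,\ell]$. Then for all $r\in\R$,
\[
\big|(y-r)_+^\ga-(x-r)_+^\ga\big|\le6\,|y-x|^\ga\,(1+|r|/\ell)^{\ga-1}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
The left side never exceeds $|y-x|^\ga$, which settles the case $|r|\le2\ell$. It vanishes for $r>2\ell$. For $r<-2\ell$, the mean value theorem and $|y-x|\le2\ell$ bound it by
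\[
|y-x|\,(|r|/2)^{\ga-1}\le|y-x|^\ga\,\big(|r|/(4\ell)\big)^{\ga-1},
\]
and in this case $|r|/(4\ell)\ge(1+|r|/\ell)/6$.
\end{proof}

\begin{lemma}\label{lem:dist}
Let $D$ be the distance to a nonempty compact subset of $\R$. For every Borel function $\Psi:[0,\infty)\to[0,\infty]$ and every $\lambda\ge1$,
\[
\int_\R\Psi\big(D(y)/\lambda\big)\,dy\le\lambda\int_\R\Psi\big(D(y)\big)\,dy .
\]
\end{lemma}

\begin{proof}[\bf Proof]
On $\{D=0\}$ the two integrands agree. The set $\{D>0\}$ is a countable union of disjoint intervals, on each of which $D$ runs at unit speed through an interval $(0,a)$, $a\le\infty$, up to an endpoint. On such a piece,
\[
\int_0^a\Psi(x/\lambda)\,dx=\lambda\int_0^{a/\lambda}\Psi(x)\,dx\le\lambda\int_0^a\Psi(x)\,dx .\qedhere
\]
\end{proof}

\end{document}
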